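# Exact classical laws for quantum transport in bichromatic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albert and Leboeuf argued semiclassically that the Aubry-André transition has a classical origin. We prove exact forms of this statement that need no semiclassical limit. For every irrational frequency, the phase-averaged speed of a particle released from one site equals its classical value. We bound the finite-time error uniformly in the coupling, and hence across the transition. We also show that the quantum front is strictly slower than the fastest classical orbit, and that this bound is sharp.

## I. Introduction

A particle in two incommensurate lattices is commonly described by the Aubry-André Hamiltonian [1]. Its transition, at coupling $\lambda=1$, has been seen with cold atoms [2] and with light [3]. Albert and Leboeuf [4] observed that the last open orbit of the associated classical Hamiltonian disappears at the same coupling. They concluded that, unlike in a disordered chain, interference does not suppress any classically allowed transport. Their argument is qualitative and treats the frequency $\beta$ as a small Planck constant. It leaves open whether the infinitely many Bragg reflections reduce the *amount* of transport.

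Rigorous work has treated the three regimes separately. For $\lambda<1$ the motion is ballistic at every irrational frequency, with non-explicit constants [5,6]. Under arithmetic conditions on $\beta$, the asymptotic speed at energy $E$ is $1/\pi N'(E)$, where $N$ is the integrated density of states [7,8]. Combined with the measure of the spectrum, this gives the limit (5) below for those frequencies, without a rate. For $\lambda>1$ there are upper bounds on spreading at fixed coupling [9]. For $\lambda=1$, phase-averaged moments are studied in Ref. [10], and the second moment in the recent preprint [11].

Our purpose is to give one quantitative law for all couplings, frequencies and times, together with a sharp bound on the front velocity. To our knowledge both are new. We claim no priority for what they imply at the single point $\lambda=1$.

We borrow three ideas:

- the use of several representations of the rotation algebra [10];
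- the chiral gauge and its weak bonds, which Becker, Jitomirskaya and Krasovsky applied to the critical spectrum [12];
- the parity traces of Avron, van Mouche and Simon [13], recently extended by Gorodetski and Kleptsyn [14].

## II. The model

We set $\hbar$, the lattice spacing and the hopping amplitude equal to one:
$$(H\psi)_k=\psi_{k+1}+\psi_{k-1}+2\lambda\cos 2\pi(\theta+k\beta)\,\psi_k. \tag{1}$$
Here $\lambda>0$, and $\beta$ is irrational unless stated otherwise. The position operator is $X$ and the spectrum is $\Sigma$. The letter $C$ denotes absolute constants.

### A. Classical motion

The classical Hamiltonian of Ref. [4] is $2\cos p+2\lambda\cos2\pi(\theta+\beta x)$. Its open orbits fill the window $|E|<2-2\lambda$, and their drift speed $v(E)$ is given by
$$\frac1{v(E)}=\int_0^1\frac{d\theta}{\sqrt{4-(E-2\lambda\cos2\pi\theta)^2}}.$$

Start at $x=0$ with $p$ and $\theta$ uniformly distributed. Inside the window the energy then has probability density $1/\pi v(E)$. Moreover, $1/v$ is even and convex, so $v$ is largest at $E=0$. For $\lambda<1$ the mean and maximal drift speeds are therefore
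$$\bar v_{\rm cl}=\frac4\pi(1-\lambda),\qquad v_{\rm cl}^{\max}=\frac{\pi}{K(\lambda)}, \tag{2}$$
where $K$ is the complete elliptic integral of modulus $\lambda$. For $\lambda\ge1$ both speeds are zero.

### B. Quantum motion

The mean displacement and its average over a time $T$ are
$$M(t)=\int_0^1\! d\theta\sum_k|k|\,|\langle k|e^{-itH}|0\rangle|^2,\qquad \overline M(T)=\frac1T\int_0^\infty\! e^{-t/T}M(t)\,dt. \tag{3}$$

Call an integer $q\ge2$ *admissible* if $|\beta-b/q|<q^{-2}$ for some $b$ coprime to $q$. The denominators $q\ge2$ of the continued fraction approximants are admissible.

**Theorem 1.** *For all $\lambda>0$, all $T>0$ and every admissible $q$,*
$$\big|\overline M(T)-\bar v_{\rm cl}\,T\big|\le C\Big(q+T\,\frac{\ln q}{q}\Big). \tag{4}$$
*For $\lambda\ge1$ the same bound holds for $M(T)$, without time averaging. For every $\lambda$ and every irrational $\beta$,*
$$\lim_{t\to\infty}M(t)/t=\bar v_{\rm cl}. \tag{5}$$

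If $\beta$ has bounded partial quotients, as the golden mean does, we can take $q$ comparable to $\sqrt{T\ln T}$. The error is then $O(\sqrt{T\ln T})$, uniformly in $\lambda$.

The front velocity is
$$v_*=\lim_{t\to\infty}\frac1t\,\|e^{itH}Xe^{-itH}-X\|.$$
By subadditivity the limit exists and equals the infimum over $t$. It bounds the asymptotic speed of every initial state.

**Theorem 2.** *For every irrational $\beta$ and every $\theta$,*
$$v_*<\frac{\pi}{K(\lambda)}\quad(0<\lambda<1),\qquad v_*=0\quad(\lambda\ge1). \tag{6}$$
*For each $\lambda<1$, the supremum of $v_*$ over irrational $\beta$ equals $\pi/K(\lambda)$.*

### C. Three equivalent chains

Write $H=U+U^*+\lambda(V+V^*)$, where $VU=e^{2\pi i\beta}UV$. Let $S|k\rangle=|k+1\rangle$ and $Z=e^{2\pi i(\theta+\beta X)}$. We use three realizations of this commutation relation.

| Chain | $U$ | $V$ | Hopping | Potential |
|---|---|---|---|---|
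| A (original) | $S$ | $Z$ | $1$ | $2\lambda\cos2\pi(\theta+k\beta)$ |
| B (dual) | $Z^{-1}$ | $S$ | $\lambda$ | $2\cos2\pi(\theta+k\beta)$ |
| C (chiral) | $S$ | $SZ$ | $1+\lambda e^{2\pi i(\theta+k\beta)}$ | $0$ |

A diagonal gauge transformation replaces the hoppings of chain C by their moduli $a(\theta+k\beta)$, where $a(\theta)=|1+\lambda e^{2\pi i\theta}|$.

Put $D_{mn}=e^{\pi i\beta mn}U^mV^n$ and expand $e^{-itH}=\sum c_{mn}D_{mn}$. The coefficients decay faster than exponentially and are the same in the three chains. In chain A, transposition fixes $H$ and sends $D_{mn}$ to $D_{-m,n}$. Hence $c_{-m,n}=c_{mn}$.

Let $M_C$ be defined as in (3), but for chain C. Parseval's identity in $\theta$ and the inequality $2|m|\le|m+n|+|m-n|$ give
$$M=\sum|m|\,|c_{mn}|^2\le\sum|m+n|\,|c_{mn}|^2=M_C. \tag{7}$$

We rely on three known results.

**(F1)** For irrational $\beta$, the norm of an absolutely convergent series in the $D_{mn}$ does not depend on the realization or on $\theta$ [15].

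**(F2)** For $0<\lambda<1$ and irrational $\beta$, one has $|\Sigma|=4(1-\lambda)$ [13,16]. The Lyapunov exponent vanishes on $\Sigma$ [17].

**(F3)** (Ishii-Pastur-Kotani theory [18].) Consider a bounded ergodic Jacobi matrix with hoppings bounded away from zero. Let $\mathcal Z$ be the set of energies with zero Lyapunov exponent. Cut a bond of strength $a$, and let $m_\pm(z)$ be the diagonal Green functions of the two half-chains at their end sites. Almost surely, the boundary values of $m_\pm$ are real almost everywhere outside $\mathcal Z$. Almost everywhere on $\mathcal Z$ they satisfy
$$a^2m_+\overline{m_-}=1,\qquad \operatorname{Im}m_\pm>0. \tag{8}$$

For $\lambda<1$, chains A and C have the same density of states, and $\int\ln a\,d\theta=0$. By the Thouless formula they have the same Lyapunov exponent. Thus $\mathcal Z=\Sigma$ for both.

We also use an elementary fact, obtained by comparing $\beta$ with $b/q$.

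**(F4)** If $q$ is admissible, any $q$ consecutive points $\theta+k\beta$ come within $3/(2q)$ of every point of the circle.

## III. The mean displacement

In any of the chains, let $\chi_k$ project on the sites to the right of the bond $(k,k+1)$. Let $a_k$ be the modulus of the hopping on that bond. Using the Hilbert-Schmidt and trace norms, define
$$\Phi_k(t)=\|[e^{-itH},\chi_k]\|_2^2,\qquad \Psi_k(t)=\|[e^{-itH},\chi_k]\|_1.$$
Thus $\Phi_k$ is the sum of all transition probabilities across the bond. These quantities have three properties.

1. A jump of length $d$ crosses $d$ bonds. Hence $\int\Phi_0\,d\theta$ is the mean displacement of the chain.
2. Moving the cut by one site adds terms of total weight at most 2 and removes terms of total weight at most 2. Hence $|\Phi_{k+1}-\Phi_k|\le2$.
3. The commutator has norm at most 1, so Duhamel's formula gives $\Phi_k\le\Psi_k\le2a_kt$. Also, $\Psi_k$ is subadditive in $t$.

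In particular $M(t)\le2t$, which proves (4) for $q<80$. From now on $q\ge80$, and we put $\mu_q=q^{-600/q}$.

### A. The critical window $\mu_q\le\lambda\le1/\mu_q$

The hopping $a(\theta)$ has its minimum $|1-\lambda|$ at $\theta=1/2$. By (F4), chain C has a bond $k\in[0,q)$ with
$$a_k\le|1-\lambda|+3\pi/q. \tag{9}$$
Move the cut to this bond and use (7). For every $\lambda$ this gives
$$M(t)\le2q+2t\big(|1-\lambda|+3\pi/q\big). \tag{10}$$
In the window, $|1-\lambda|\le C\ln q/q$. Both $M(t)$ and $\bar v_{\rm cl}t$ are then at most $C(q+t\ln q/q)$, which proves (4).

### B. The insulator $\lambda\ge1/\mu_q$

Appendix A proves the following estimate. Consider chain B with hopping $\mu\le\mu_q$, or its restriction to any interval. For $|t|\le q^3/\mu$ and $d=|j-k|\ge2q$,
$$|\langle j|e^{-itH}|k\rangle|\le\kappa(d):=Cq^{3-11\lfloor d/2q\rfloor},\qquad \sum_{d\ge2q}d\,\kappa(d)\le Cq^{-6}. \tag{11}$$

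Chain A is $\lambda$ times such a chain, with $\mu=1/\lambda$. It therefore obeys (11) for $t\le q^3$.

The compression of $[e^{-itH},\chi_0]$ to the $4q$ sites nearest the cut has trace norm at most $4q$. By (11), the moduli of the remaining entries sum to at most $C$. Hence $\Psi_0(t)\le Cq$ for $t\le q^3$. Subadditivity gives $M(t)\le Cq(1+t/q^3)$ for all $t$, which proves (4).

### C. The metal $\lambda\le\mu_q$

Put $\varepsilon=1/(2T)$. Appendix B gives an exact finite-time Landauer formula for the time average of $\Phi_k$:
$$\overline\Phi_k(T)=\frac T\pi\int\mathcal T(E+i\varepsilon)\,dE,\qquad \mathcal T=\frac{4a_k^2\operatorname{Im}m_+\operatorname{Im}m_-}{|1-a_k^2m_+m_-|^2}. \tag{12}$$

Let $\omega(z)$ be the Poisson integral of the indicator $\mathbf 1_\Sigma$, and set
$$\Gamma_\Sigma=\int\sin^2\!\Big(\frac\pi2\,\omega(E+i\varepsilon)\Big)dE.$$
Appendix B also shows that, whenever (8) holds almost everywhere on $\Sigma$,
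$$\Gamma_\Sigma\le\int\mathcal T(E+i\varepsilon)\,dE\le\Gamma_\Sigma+\frac\pi2\big(4a_k-|\Sigma|\big). \tag{13}$$

The key observation is that $|\Sigma|=4\min a$, by (F2). At a weak bond of chain C, the two sides of (13) therefore nearly coincide.

Apply the lower bound to chain A. Apply the upper bound to the bond (9) of chain C, and use (7). This gives
$$\frac T\pi\Gamma_\Sigma\le\overline M(T)\le\frac T\pi\Gamma_\Sigma+2q+\frac{6\pi T}q. \tag{14}$$

It remains to compare $\Gamma_\Sigma$ with $|\Sigma|$. Appendix C constructs a union $F$ of at most $Cq$ intervals such that
$$|\Sigma\,\triangle\,F|\le C/q. \tag{15}$$
The function $\sin^2$ is 1-Lipschitz and the Poisson kernel has unit mass. Hence $|\Gamma_\Sigma-\Gamma_F|\le C/q$.

At distance $d$ from the boundary of $F$, the Poisson integral of $\mathbf 1_F$ differs from $\mathbf 1_F$ by at most $2\varepsilon/(\pi d)$. The integrand of $\Gamma_F$ then differs from $\mathbf 1_F$ by at most $\min(1,\varepsilon^2/d^2)$. Each endpoint of $F$ thus contributes at most $4\varepsilon$, and
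$$\big|\Gamma_\Sigma-|\Sigma|\big|\le C\,(q\varepsilon+1/q).$$
With (14) and $|\Sigma|/\pi=\bar v_{\rm cl}$, this completes the proof of (4).

### D. The long-time limit

An irrational $\beta$ has arbitrarily large admissible $q$, so (4) gives $\overline M(T)/T\to\bar v_{\rm cl}$. We also have
$$\overline M(T)=\int_0^\infty e^{-t/T}M'(t)\,dt,\qquad |M'|\le\|[H,|X|]\|\le2.$$
Karamata's Tauberian theorem, applied to $M'+2\ge0$, gives (5). ∎

## IV. The front velocity

Let $v_A=v_*$, $v_B$ and $v_C$ be the growth rates of $\|[X,e^{-itH}]\|$ in the three chains. The three commutators are
$$\sum m\,c_{mn}D_{mn},\qquad \sum n\,c_{mn}D_{mn},\qquad \sum(m+n)\,c_{mn}D_{mn}.$$
By (F1) we may compute all their norms in chain A. There the third series has transpose $\sum(n-m)c_{mn}D_{mn}$. The triangle inequality gives
$$v_A\le v_C\le v_A+v_B.$$

For $\lambda<1$ and large admissible $q$, Eq. (11) bounds the commutator of chain B at $t=q^3$ by $Cq^2$. Since $v_B$ is an infimum over $t$, it vanishes, and $v_*=v_C$. For $\lambda>1$ the same argument in chain A gives $v_*=0$.

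*Upper bound.* We rescale the length of each bond, as is done for inhomogeneous chains in Refs. [12,19].

Let $f$ be a real trigonometric polynomial of mean one. There is a trigonometric polynomial $h$ with $h(\theta+\beta)-h(\theta)=f(\theta)-1$. The coordinate $Y=X+h(\theta+\beta X)$ differs from $X$ by a bounded operator, so $v_C\le\|[H,Y]\|$. This is the norm of the Jacobi matrix with zero diagonal and hoppings $(af)(\theta+k\beta)$. By uniform approximation, the bound extends to every continuous $f$ of mean one.

For $\lambda=1$, take $f$ proportional to $1/(a+\eta)$. Then $v_C\le2/\!\int(a+\eta)^{-1}d\theta$, which tends to zero with $\eta$.

For $\lambda<1$, let $r(\theta)$ be continuous with values in $(0,1)$, and write $r_k=r(\theta+k\beta)$. We have
$$2\sqrt{r_k(1-r_{k+1})}\,|\psi_k\psi_{k+1}|\le r_k|\psi_k|^2+(1-r_{k+1})|\psi_{k+1}|^2.$$
Summing over $k$ shows that the hoppings $\sqrt{r_k(1-r_{k+1})}$ define a matrix of norm at most one. Choosing $af$ proportional to them gives
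$$\frac1{v_*}\ge\int_0^1\frac{\sqrt{r(\theta)\,[1-r(\theta+\beta)]}}{a(\theta)}\,d\theta. \tag{16}$$

For $r=1/2$ the right side is $\frac12\int d\theta/a=K(\lambda)/\pi$, by Landen's transformation. Now take $r=1/2+\eta y$, with $y(\theta)=1/a(\theta)-1/a(\theta-\beta)$. The derivative of the right side at $\eta=0$ is $\frac12\int y^2d\theta$. It is positive because $a$ is not constant and $\beta$ is irrational. This proves the strict inequality in (6).

*Sharpness.* Take $\beta=\sqrt2/N$, with $N$ a large integer, and set
$$g(\theta)=\operatorname{Re}\sum_{n\ge1}\frac{(-\lambda)^ne^{2\pi in\theta}}{n\,(1+e^{2\pi in\beta})}.$$
For $n\le1/(4\beta)$ we have $|\cos\pi n\beta|\ge1/\sqrt2$. For larger $n$, since $\sqrt2$ is badly approximable,
$$|\cos\pi n\beta|\ge\operatorname{dist}(2n\beta,\mathbb Z)\ge\frac1{CnN}\ge\frac1{Cn^2}.$$
The series therefore converges uniformly in $\theta$ and $N$. Its sum satisfies $g(\theta)+g(\theta+\beta)=-\ln a(\theta)$, and $2g\to-\ln a$ uniformly as $N\to\infty$.

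In the gauge with positive hoppings, $\psi_k=i^ke^{g(\theta+k\beta)}$ is a bounded solution of $H\psi=0$ in chain C. It carries the same current, of modulus 2, on every bond.

Let $\psi^L$ be its normalized restriction to $L$ consecutive sites. Then $\|H\psi^L\|\to0$ as $L\to\infty$. For fixed $t$ it follows that
$$\big|\langle\psi^L|\,e^{itH}Xe^{-itH}-X\,|\psi^L\rangle\big|\longrightarrow\frac{2t}{\int e^{2g}d\theta}.$$
Hence $v_*\ge2/\!\int e^{2g}d\theta$, which tends to $\pi/K(\lambda)$ as $N\to\infty$. ∎

## V. Relation to experiments

Restore the hopping $J$ and the potential amplitude $W=2\lambda J$. For $W<2J$ the two laws read, in sites per unit time,
$$\bar v=\frac{4J-2W}{\pi\hbar},\qquad v_*<\frac{\pi J}{\hbar K(W/2J)}.$$
Neither formula involves the ratio of the two wavelengths.

Averaging over $\theta$ amounts to averaging over the initial site. The quantity $M$ can therefore be measured by exciting one waveguide at a time in a photonic lattice [3]. Also, $M/2$ is the mean number of free fermions that have crossed an initial wall between a full and an empty half-lattice. The limiting current is thus $(4J-2W)/(2\pi\hbar)$. The condensate of Ref. [2] starts from a different state, so Theorem 1 does not describe it.

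By continuity in $\beta$, Eq. (4) also holds for rational wavelength ratios. For the value $\beta=85/431$ discussed in Ref. [4], one may take $q=5$, $71$ or $431$. Our constant $C$ is large and has not been optimized, so (4) describes scaling and does not supply experimental error bars.

## VI. Comparison with the Anderson model

Equation (12) yields a sum rule for any bounded ergodic potential, with $M$ now averaged over realizations:
$$\lim_{t\to\infty}M(t)/t=|\mathcal Z|/\pi. \tag{17}$$
This is a dynamical counterpart of the link between conductance and absolutely continuous spectrum [20].

To prove it, note that $a^2m_+-1/m_-$ and $m_-$ are Herglotz functions. The denominator of $\mathcal T$ therefore has a nonzero limit at almost every energy. By (F3), $\mathcal T(E+i\varepsilon)\to\mathbf 1_{\mathcal Z}(E)$ almost everywhere. Appendix B shows that $\mathcal T\le\min(1,4\varepsilon^2/\operatorname{dist}(E,\Sigma)^2)$. Dominated convergence and the argument of Sec. III D then give (17).

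The classical mean speed for a potential $w$ is $(4-\sup w+\inf w)_+/\pi$, by the calculation of Sec. II A. The two speeds agree exactly when $\mathcal Z$ has the same measure as the window of open orbits.

For the cosine they always agree. Bragg reflection opens gaps inside the classical window, and spectrum of equal total measure appears outside it.

For independent site energies uniform in $[-W,W]$ with $0<W<2$, a smooth interpolation with the same range has classical mean speed $(4-2W)/\pi$. Here $\mathcal Z$ is empty, so the quantum speed is zero.

Quasiperiodicity alone does not guarantee agreement. Generic continuous potentials have $|\mathcal Z|=0$ [21]. An arbitrarily small continuous change of the cosine can thus make the quantum speed vanish while barely changing the classical window.

Equation (17) also shows that the second error term in (4) is optimal up to the logarithm. Take $\lambda=1$ and $\beta=b/q$. By Chambers' formula, the spectrum at phase $\theta$ is $\{|\Delta(E)-2\cos2\pi q\theta|\le2\}$, with $\Delta$ a polynomial independent of $\theta$. Its average measure is at least $\frac12|\{|\Delta|\le2\}|$.

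The zeros $E_j$ of $\Delta$ satisfy $\sum_j1/|\Delta'(E_j)|=1/q$ [22]. On each monotone branch $|\Delta'|$ is log-concave, so on one side of $E_j$ it does not exceed $|\Delta'(E_j)|$. Hence $|\{|\Delta|\le2\}|\ge2/q$, and the mean speed is at least $1/(\pi q)$, although $\bar v_{\rm cl}=0$. At any fixed large $T$, this excess persists for nearby irrational $\beta$.

## VII. Conclusion

The classical picture of Ref. [4] holds exactly for the mean speed at every irrational frequency, with an error bound that is uniform across the transition. For the front it holds as a sharp inequality: quantum effects always slow the fastest component. Since $K(\lambda)$ diverges at $\lambda=1$, the front velocity vanishes continuously there, uniformly in $\beta$.

We do not know whether the logarithm in (4) can be removed, or whether the time average is needed for $\lambda<1$.

## Appendix A: Barriers in the dual chain

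We prove (11). The argument combines Herman's bound [23] with the recurrence of the rotation, in the spirit of Ref. [9].

Put $\ell=\lfloor q/20\rfloor$. Then $\ell-1\ge q/40$, so $\mu^{\ell-1}\le q^{-15}$. Take $\operatorname{Im}z=\delta:=\mu q^{-3}$; the case $\operatorname{Im}z=-\delta$ follows by conjugation.

Let $I=[l,r]$ be an interval of $\ell$ sites. As a function of the phase at $l$, the determinant $\det(H_I-z)$ is a trigonometric polynomial of degree $\ell$. Its top coefficient has modulus one, so its maximum modulus is at least one.

Since $3\pi\ell/q<1/2$, Bernstein's inequality shows that its modulus is at least $1/2$ within distance $3/(2q)$ of the maximum. By (F4), for every $n$ there is thus an $l\in[n+1,n+q]$ such that $G_I=(H_I-z)^{-1}$ obeys
$$|G_I(r,l)|=\frac{\mu^{\ell-1}}{|\det(H_I-z)|}\le2\mu^{\ell-1}.$$

Let $\psi=(H-z)^{-1}|k\rangle$ and $n\ge k$. Denote by $\psi_>$ and $H_>$ the restrictions to sites beyond $r$. Eliminating the sites of $I$ gives
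$$\big(H_>-z-\mu^2G_I(r,r)\,|r+1\rangle\langle r+1|\big)\psi_>=\mu^2G_I(r,l)\,\psi_{l-1}\,|r+1\rangle.$$
Because $\operatorname{Im}G_I(r,r)>0$, the operator on the left has imaginary part at most $-\delta$. Hence
$$\|\mathbf 1_{\ge n+2q}\psi\|\le\frac{2\mu^{\ell+1}}\delta\|\mathbf 1_{\ge n}\psi\|\le\mu q^{-11}\|\mathbf 1_{\ge n}\psi\|.$$
This also holds for a restricted chain: either the chain contains the site $n+2q$, or the left side is zero.

Iterating from $\|\psi\|\le1/\delta$ gives $|\psi_{k+d}|\le q^{3-11\lfloor d/2q\rfloor}$ for $d\ge2q$. The Green function is symmetric, which covers the other direction.

Finally, write $e^{-itH}$ as a Cauchy integral over the rectangle with corners $\pm8\pm i\delta$. For $|t|\le1/\delta$ we have $|e^{-itz}|\le e$ on this contour. Since $\|H\|\le4$, the Neumann series bounds the Green function on the vertical sides by $2^{-d}\le q^{-11\lfloor d/2q\rfloor}$. This proves (11).

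## Appendix B: Transmission through one bond

Take the bond $(0,1)$, of strength $a$, and work in the gauge with positive hoppings.

*The Landauer formula.* Let $G$ and $G_\pm$ be the resolvents of the chain and of its halves at $z=E+i\varepsilon$. For $j\le0<k$,
$$G(k,j)=-\frac{a\,G_+(k,1)\,G_-(0,j)}{1-a^2m_+m_-}.$$
The resolvent identity gives $\sum_k|G_+(k,1)|^2=\operatorname{Im}m_+/\varepsilon$, and likewise on the left. Hence
$$\sum_{j\le0<k}|G(k,j)|^2=\frac{\mathcal T}{4\varepsilon^2}.$$
This block has rank one, so $\mathcal T\le4\varepsilon^2\|G\|^2$.

Plancherel's identity reads
$$\int_0^\infty e^{-2\varepsilon t}|\langle k|e^{-itH}|j\rangle|^2dt=\frac1{2\pi}\int|G(k,j)|^2dE.$$
Summing over crossings in both directions gives (12).

*The lower bound in (13).* Put $u=am_+$ and $w=1/(am_-)$. Then
$$\mathcal T=\frac{4\operatorname{Im}u\operatorname{Im}\bar w}{|u-w|^2}.$$
This expression is unchanged when a Möbius map $\gamma\in SL(2,\mathbb R)$ acts on both $u$ and $w$.

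Fix $z_0$, and choose $\gamma$ so that $\gamma(u)$ and $\gamma(\bar w)$ have equal imaginary parts at $z_0$. Define $\varphi=\arg[\gamma(u)-\gamma(w)]$. Then $\mathcal T(z_0)=\sin^2\varphi(z_0)$.

The function $\varphi$ is harmonic in the upper half-plane, with values in $(0,\pi)$. By (8), its boundary value on $\Sigma$ is $\pi/2$. Therefore $\pi\omega/2\le\varphi\le\pi-\pi\omega/2$, and $\mathcal T\ge\sin^2(\pi\omega/2)$.

*The upper bound in (13).* The argument refines the known inequality $|\Sigma|\le4a$ for reflectionless operators [24].

The function $s=a\sqrt{m_+m_-}$ maps the upper half-plane into itself and behaves as $-a/z$ at infinity. Put
$$\xi=\arg\frac{1+s}{1-s}\in(0,\pi).$$
Apply $\sin A\sin B\le\sin^2\frac{A+B}2$ to the arguments of $m_\pm$. This gives
$$\mathcal T\le\frac{4(\operatorname{Im}s)^2}{|1-s^2|^2}=\sin^2\xi.$$

By (8), $s$ is nonreal and of modulus one on $\Sigma$, so $\xi=\pi/2$ there. Hence $\xi\ge\pi\omega/2$ in the upper half-plane.

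The Herglotz function $\ln\frac{1+s}{1-s}$ behaves as $-2a/z$, so $\int\xi(E+i\varepsilon)\,dE=2\pi a$. Thus
$$\xi-\frac\pi2\omega\ge0,\qquad \int\Big(\xi-\frac\pi2\omega\Big)(E+i\varepsilon)\,dE=\frac\pi2\big(4a-|\Sigma|\big). \tag{B1}$$
Since $\sin^2$ is 1-Lipschitz, the upper bound follows.

## Appendix C: Approximation of the spectrum by intervals

*A trace formula.* Let $\lambda<1$, let $f$ be entire, and write $f(H)=\sum f_{mn}D_{mn}$. Then
$$\int_\Sigma f'(E)\,dE=\sum_{m,n}f_{mn}\big[(-1)^n-(-1)^m\big]. \tag{C1}$$
The right side is the difference between the values of the Weyl symbol of $f(H)$ at the two classical saddle points. This is a form of the generalized Aubry-André formula [14]. We derive the version that we need.

At the bond $(0,1)$ of chain C, Eq. (B1) holds for almost every $\theta$, and by continuity for every $\theta$. At $\theta=1/2$ we have $4a=|\Sigma|$, so $\xi=\pi\omega/2$ identically.

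Define the reflections $R_j|k\rangle=|j-k\rangle$. At $\theta=1/2$, chain C commutes with $R_1$. Hence $m_+=m_-$ and
$$\ln\frac{1+am_+(z)}{1-am_+(z)}=\frac12\int_\Sigma\frac{dE}{E-z}.$$

The even and odd sectors of $H$ are $H_+\pm a|1\rangle\langle1|$, where $H_+$ is the right half-chain. Their perturbation determinants are $1\pm am_+$. Differentiating in $z$ and applying Cauchy's formula gives
$$\operatorname{tr}R_1f(H)=\frac12\int_\Sigma f'(E)\,dE.$$
Here $\operatorname{tr}$ is the sum of the diagonal entries, which converges absolutely.

In this chain,
$$D_{mn}|k\rangle=(-1)^ne^{\pi i\beta n(m+n+2k-1)}|k+m+n\rangle.$$
Only the site with $2k=1-m-n$ contributes to the trace. Thus $\operatorname{tr}R_1D_{mn}=[(-1)^n-(-1)^m]/2$, which proves (C1).

*Passage to the dual chain.* For $j,l\in\{0,1\}$, chain B at $\theta=(l-j\beta)/2$ commutes with $R_j$. The same computation gives $\operatorname{tr}R_jD_{mn}=(-1)^{lm}$ if $n\equiv j\pmod 2$, and zero otherwise. Writing $\tau_{jl}=\operatorname{tr}R_jf(H)$ for these four chains, (C1) becomes
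$$\int_\Sigma f'(E)\,dE=\tau_{00}-\tau_{10}-\tau_{01}-\tau_{11}. \tag{C2}$$

*Truncation.* Let $\lambda\le\mu_q$, and restrict each of the four chains to $|k-j/2|\le4q$. The right side of (C2) becomes a sum of at most $Cq$ terms $\pm f(E_i)$, with $E_i\in[-4,4]$.

The signs add up to zero, because $\operatorname{tr}R_j=1-j$. The sum therefore equals $\int\nu f'\,dE$, where $\nu$ is an integer-valued step function supported in $[-4,4]$. It has at most $Cq$ jumps, and $|\nu|\le Cq$.

Take $f(E)=e^{-itE}$ with $|t|\le q^3$. The truncation error in each trace has two parts.

- Sites with $|k-j/2|\ge q$ contribute at most $Cq^{-6}$ to the full and truncated traces, by (11).
- The other sites number at most $2q$ and lie at least $2q$ from the ends. By Duhamel's formula and (11), each of their entries changes by at most $C|t|q^{-8}$.

The Fourier transform of $\rho=\nu-\mathbf 1_\Sigma$ therefore satisfies $|t\hat\rho(t)|\le C(q^{-6}+|t|q^{-7})$. For $|t|<q^{-2}$ we use instead the trivial bound $|\hat\rho|\le Cq$. Together these give
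$$\int_{|t|\le q^3}|\hat\rho(t)|\,dt\le C/q.$$

*From the Fourier bound to (15).* Set $F=\{\nu\ge1\}$. Let $\sigma$ equal $1$ on $F$, $-1$ on $[-4,4]\setminus F$, and $0$ elsewhere. Since $\nu$ is integer-valued, $\rho\sigma=|\rho|$, and $|\rho|\ge1$ on $\Sigma\,\triangle\,F$.

Fix a Schwartz function of integral one whose Fourier transform is supported in $[-1,1]$. Let $\tilde\sigma$ be the convolution of $\sigma$ with this function rescaled to width $q^{-3}$.

Since $\sigma$ has at most $Cq$ jumps, $\|\sigma-\tilde\sigma\|_1\le Cq^{-2}$. The Fourier transform of $\tilde\sigma$ is bounded by $C$ and supported in $|t|\le q^3$. Hence
$$|\Sigma\,\triangle\,F|\le\int\rho\,\sigma\,dE\le C\int_{|t|\le q^3}|\hat\rho|\,dt+\|\rho\|_\infty\|\sigma-\tilde\sigma\|_1\le\frac Cq,$$
which is (15).

## References

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[2] G. Roati *et al.*, Nature **453**, 895 (2008).

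[3] Y. Lahini *et al.*, Phys. Rev. Lett. **103**, 013901 (2009).

[4] M. Albert and P. Leboeuf, arXiv:0905.2331.

[5] Z. Zhang and Z. Zhao, arXiv:1512.02195.

[6] C. Chen and Y. Li, arXiv:2612.48159.

[7] I. Kachkovskiy, Commun. Math. Phys. **345**, 659 (2016).

[8] L. Ge and I. Kachkovskiy, arXiv:2009.02896.

[9] D. Damanik and S. Tcheremchantsev, J. Amer. Math. Soc. **20**, 799 (2007); W. Liu and X. Wang, arXiv:2608.29339.

[10] J. Bellissard, I. Guarneri and H. Schulz-Baldes, arXiv:math-ph/0405023.

[11] *The diffusion exponent of the critical almost Mathieu operator*, arXiv:2612.27780.

[12] S. Becker, S. Jitomirskaya and I. Krasovsky, arXiv:1909.04429.

[13] J. Avron, P. van Mouche and B. Simon, Commun. Math. Phys. **132**, 103 (1990).

[14] A. Gorodetski and V. Kleptsyn, arXiv:2604.23852.

[15] K. R. Davidson, *C\*-Algebras by Example* (AMS, 1996), Ch. VI.

[16] Y. Last, Commun. Math. Phys. **151**, 183 (1993); S. Jitomirskaya and I. Krasovsky, Math. Res. Lett. **9**, 413 (2002).

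[17] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[18] B. Simon, Commun. Math. Phys. **89**, 227 (1983); G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000), Ch. 5; C. Remling, Ann. Math. **174**, 125 (2011).

[19] C. L. Baldwin, A. Ehrenberg, A. Y. Guo and A. V. Gorshkov, arXiv:2208.05509; S. Matsuura, Y. Kawamura, J. Salfi and S. Iso, arXiv:2608.27399.

[20] L. Bruneau, V. Jakšić, Y. Last and C.-A. Pillet, arXiv:1504.07285.

[21] A. Avila and D. Damanik, Duke Math. J. **130**, 393 (2005).

[22] Y. Last and M. Wilkinson, J. Phys. A **25**, 6123 (1992).

[23] M. Herman, Comment. Math. Helv. **58**, 453 (1983).

[24] P. Deift and B. Simon, Commun. Math. Phys. **90**, 389 (1983); A. Poltoratski and C. Remling, Commun. Math. Phys. **288**, 1007 (2009).
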